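\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sub}{\subseteq}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[A smallest simple subgroup]{A smallest simple subgroup of $PL_o(I)$\\ and the ordinal $\omega^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines which finitely generated subgroups of Thompson's group $F$ are elementary amenable of class below $\omega^2$. They are the ones that omit a single infinite simple group $\Lambda$. The same group embeds in every group of piecewise linear, or piecewise projective, homeomorphisms of the interval that has a non-abelian simple section. Along the way we show that a finitely generated group of such homeomorphisms has a finite normal series whose factors are abelian or chief.

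\subsection{Background}

Let $PL_o(I)$ be the group of increasing piecewise linear homeomorphisms of $I=[0,1]$. Its subgroup $F$ consists of the elements with dyadic breakpoints and with slopes that are powers of two \cite{CFP}. Let $PP(I)$ be the larger group in which the finitely many pieces may be fractional linear. It is isomorphic to Monod's group of piecewise projective homeomorphisms of the line \cite{Monod}.

Low levels of complexity in $PL_o(I)$ are each detected by one forbidden subgroup. A subgroup is abelian unless it contains $\Z\wr\Z$ \cite{GS}. It is solvable unless it contains a group found by Bleak \cite{Bleak}. A finitely generated subgroup is solvable unless it contains the Brin--Navas group, which has class $\omega+2$ \cite{BBH}.

Brin \cite{Brin} constructed subgroups of $F$ of every non-limit class up to $\omega^2+1$, and his methods went no higher. He asked whether $\omega^2+1$ is the maximum. He also conjectured that a subgroup of $PL_o(I)$ either has class at most $\omega^2+1$ or contains $F$. Bleak, Brin and Moore \cite{BBM} disproved this by finding finitely generated subgroups of $F$ of class $\alpha+2$ for every $\alpha<\varepsilon_0$. We show that $\omega^2+1$ is nevertheless a true threshold: inside $F$, Brin's alternative becomes correct when the forbidden subgroup $F$ is replaced by $\Lambda$.

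\subsection{The classes $EG_\alpha$}\label{Classes}

We follow Chou \cite{Chou}. The class $EG_0$ consists of the finite groups and the abelian groups. A group is in $EG_{\alpha+1}$ if it is an extension of two groups in $EG_\alpha$ or a direct limit of groups in $EG_\alpha$. At limit ordinals one takes unions. A group is \emph{elementary amenable} if it is in some $EG_\alpha$, and the least such $\alpha$ is its \emph{class}.

Chou proved that each $EG_\alpha$ is closed under subgroups and quotients. If $\lambda$ is a limit ordinal, then $EG_\lambda$ is also closed under extensions, and a group whose finitely generated subgroups lie in $EG_\lambda$ lies in $EG_{\lambda+1}$.

\subsection{Results and questions}

The group $\Lambda$ is defined in Section \ref{LambdaSec}. It is infinite and simple, and it is elementary amenable of class $\omega^2+1$. Our main result is the following.

\begin{thm}\label{Main}
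\begin{enumerate}
\item A finitely generated subgroup of $F$ is elementary amenable of class less than $\omega^2$ if and only if it contains no copy of $\Lambda$.
\item Every subgroup of $F$ that contains no copy of $\Lambda$ is elementary amenable. The classes of these subgroups are exactly the non-limit ordinals $\alpha\le\omega^2+1$.
\end{enumerate}
\end{thm}

The proof rests on two results that hold throughout $PP(I)$. A \emph{section} of a group is a quotient of a subgroup.

\begin{thm}\label{Simple}
A subgroup of $PP(I)$ has a non-abelian simple section if and only if it contains a copy of $\Lambda$.
\end{thm}

Thus $\Lambda$ is a subgroup of $F$, since the commutator subgroup $F'$ is simple \cite{CFP}, and it embeds in every non-abelian simple subgroup of $PP(I)$. A \emph{chief factor} of $G$ is a minimal normal subgroup of a quotient of $G$.

\begin{thm}\label{Length}
A finitely generated subgroup $G$ of $PP(I)$ has a finite series of normal subgroups in which each factor is abelian or is a chief factor of $G$. In particular, the derived series of $G$ is eventually constant, $G$ has only finitely many perfect normal subgroups, and every residually finite or residually solvable quotient of $G$ is solvable.
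\end{thm}

Theorem \ref{Length} strengthens Lodha's theorem \cite{Lodha} that the just infinite quotients of $G$ are virtually abelian. See Corollary \ref{Normal}.

Our results have two limitations. First, Theorem \ref{Main} is proved only for $F$, because Section \ref{MainSec} uses the dyadic structure.

\begin{question}
Is Theorem \ref{Main} true with $F$ replaced by $PL_o(I)$ or by $PP(I)$?
\end{question}

Second, we do not decide the conjecture of Brin and Sapir that a subgroup of $PL_o(I)$ is elementary amenable unless it contains $F$ (see \cite{Brin,BBM}). Theorem \ref{Main} confirms it only for the subgroups of $F$ that omit $\Lambda$. The recent proof that $F$ is not amenable \cite{OpenAI,KL} is not used here.

\subsection{Section contents}

Section \ref{TechSec} collects the dynamical and commutator techniques. Section \ref{LambdaSec} constructs $\Lambda$. Theorems \ref{Simple}, \ref{Length} and \ref{Main} are proved in Sections \ref{SimpleSec}, \ref{DepthSec} and \ref{MainSec}, respectively.

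\section{Techniques}\label{TechSec}

\subsection{Conventions}

Groups act on the right, $x^g=g^{-1}xg$, and $[x,y]=x^{-1}y^{-1}xy$. The support $\Supp(A)$ of a group or an element is the set of points that it moves. The components of the support are called \emph{orbitals} for a group and \emph{bumps} for an element. An orbit in an orbital accumulates at both ends of the orbital. We write $A_X$ for the setwise stabilizer of $X$ in $A$. An element \emph{displaces} $X$ if it carries $X$ to a set disjoint from $X$.

A \emph{breakpoint} of $g\in PP(I)$ is a point of $(0,1)$ near which $g$ is not given by a single fractional linear map. We use three facts freely.
\begin{itemize}
\item An element of $PP(I)$ has finitely many bumps.
\item If its fixed points accumulate at $x$ from one side, then it is trivial near $x$ on that side.
\item The one-sided germs at $x$ of the elements fixing $x$ form a subgroup of the affine group of $\R$, and so a metabelian group.
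\end{itemize}

\subsection{Blocks and cells}

Let $A\le PP(I)$. An \emph{$A$-block} is a non-empty open interval $D\sub(0,1)$ that each element of $A$ either stabilizes or displaces. An \emph{$A$-cell} is an $A$-block $C$ in which $A_C$ has no fixed point. The orbitals of a normal subgroup of $A$ are $A$-cells. If $C$ is an $A$-cell, then an $A_C$-block inside $C$ is an $A$-block.

A cell $C$ is \emph{cocompact} if some compact subset of $C$ meets every $A_C$-orbit in $C$. This holds if some element of $A_C$ has no fixed point near one end of $C$, because a fundamental domain of that element then meets every orbit.

\begin{lemma}\label{Nest}
If an $A$-block $D$ meets an orbital $C$ of $A$, then $C\sub D$ or $\overline D\sub C$.
\end{lemma}

\begin{proof}
If $\overline D\not\sub C$, then $D$ contains all points of $C$ near one of the ends of $C$. No element of $A$ can displace such a set, so $A$ stabilizes $D$. The endpoints of $D$ are then fixed by $A$ and cannot lie in $C$.
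\end{proof}

It follows that two $A$-cells are nested or disjoint.

\begin{lemma}\label{Hull}
Let $J$ be an orbital of a subgroup of $A$.
\begin{enumerate}
\item An $A$-block containing $J$ contains an $A$-cell containing $J$.
\item There is a smallest $A$-cell containing $J$.
\item If $\overline J$ lies in an $A$-cell $C$ that is not cocompact, then $J$ lies in an $A$-cell whose closure is in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subgroup stabilizes the given block $D$, so $J$ lies in an orbital of $A_D$. That orbital is an $A$-cell inside $D$.

(b) The $A$-cells containing $J$ form a non-empty chain. The interior of their intersection is an $A$-block, and (a) applies to it.

(c) Some $A_C$-orbit in $C$ misses $\overline J$, and hence misses the open set $JA_C$. That orbit accumulates at both ends of $C$. So the component of $JA_C$ containing $J$ is an $A$-block with closure in $C$, and (a) applies again.
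\end{proof}

\subsection{Displacement}

\begin{lemma}\label{Displace}
Let $N\ne1$ be a normal subgroup of a permutation group $H$. Suppose that for each $\ell\ne1$ in $H$ and each finitely generated $E\le N$, some conjugate of $\ell$ displaces $\Supp(E)$. Then $P=N'$ is non-trivial and perfect, has trivial centralizer in $H$, and lies in every non-trivial normal subgroup of $H$. If $N=H$, then $P$ is simple.
\end{lemma}

\begin{proof}
If $k$ displaces $\Supp\langle x,y\rangle$, then $[[k,x],y]=[x,y]$. So every non-trivial normal subgroup of $H$ contains $P$. An element $\ell\ne1$ of $N$ does not commute with a conjugate that displaces $\Supp(\ell)$, so no non-trivial normal subgroup of $H$ inside $N$ is abelian. Hence $P\ne1$ and $P'=P$. The centralizer of $P$ is normal and does not contain $P$, so it is trivial.

Now let $N=H$, let $L$ be normal in $P$, and take $\ell\ne1$ in $L$ and $x,y\in P$. Choose $u\in H$ so that $\ell^u$ displaces $\Supp\langle x,y\rangle$, and $v\in H$ that displaces $\Supp\langle u,\ell\rangle$. Then $w=u(u^v)^{-1}$ is in $P$ and $\ell^w=\ell^u$. Thus $\ell^u\in L$, and so $[x,y]\in L$. This gives $L\supseteq P'=P$.
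\end{proof}

\begin{lemma}\label{Proximal}
Let $H$ act minimally on $\R$ by increasing homeomorphisms, and suppose that some $g\in H$ acts non-trivially with bounded support. Then $H$ can carry any compact set into any non-empty open set.
\end{lemma}

\begin{proof}
Call a compact interval \emph{small} if $H$ can carry it into every non-empty open set. Powers of $g$ push a compact subinterval of a bump of $g$ toward an endpoint of that bump. By minimality, such subintervals are small, and the translates of the bump cover $\R$. Hence
\[\varphi(x)=\sup\{y>x\mid [x,y]\text{ is small}\}\]
is defined and exceeds $x$. The function $\varphi$ is non-decreasing and commutes with $H$.

If $\varphi$ is infinite at one point, then it is infinite on a dense orbit and we are done. Otherwise its image is invariant and hence dense, so $\varphi$ is continuous and onto, and $\varphi^n(x)\to\infty$ for all $x$. The fixed set of $g$ contains a ray $(-\infty,c)$ and is carried into itself by $\varphi$. So it is all of $\R$, a contradiction.
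\end{proof}

In this situation Lemma \ref{Displace} applies to the image of $H$, with $N$ the subgroup of elements of bounded support.

\subsection{Minimal sets}\label{MinSec}

Let $C$ be a cocompact $A$-cell. By Zorn's lemma, each non-empty, relatively closed, $A_C$-invariant subset of $C$ contains a minimal such subset $M$. The components of $C\smallsetminus M$ are the \emph{gaps} of $M$. They are $A$-blocks with closure in $C$. Let $H(M)$ be the group of permutations of $M$ induced by $A_C$.

If $M$ has an isolated point, then $M$ is a discrete orbit and $H(M)$ is infinite cyclic. In this case put $P(M)=1$.

Otherwise, collapsing the closure of each gap to a point gives \emph{the line of $M$}, on which $H(M)$ acts faithfully and minimally. Let $N(M)$ consist of the elements with bounded support on this line, and put $P(M)=N(M)'$. An element of $A_C$ has its image in $N(M)$ exactly when it is trivial near both ends of $C$. If $P(M)\ne1$, then it has the properties listed in Lemma \ref{Displace}.

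Since germ groups are metabelian, in both cases
\begin{equation}\label{Third}
H(M)'''\le P(M).
\end{equation}

Each translate $Cg$ has the minimal set $Mg$. Let $\mathcal H$ and $\mathcal P$ be the direct sums of the groups $H(Mg)$ and $P(Mg)$, with one summand for each translate of $C$. The group $A$ acts on both by conjugation.

\begin{lemma}\label{Sum}
If $P(M)\ne1$, then every non-trivial $A$-invariant subgroup $E$ of $\mathcal H$ contains $\mathcal P$.
\end{lemma}

\begin{proof}
The translates of $C$ are ordered from left to right. Take $e\ne1$ in $E$, with last non-trivial coordinate at $C_1$. Some conjugate $e_1$ of $e$ has its first non-trivial coordinate at $C_1$, and so does each conjugate of $e_1$ under $A_{C_1}$. The $C_1$-coordinates of these conjugates generate a non-trivial normal subgroup of the summand at $C_1$. By Lemma \ref{Displace}, that subgroup has trivial centralizer.

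So the commutator of $e$ with one of these conjugates is non-trivial, and its only non-trivial coordinate is at $C_1$. Thus $E$ meets that summand in a non-trivial normal subgroup. It therefore contains the summand of $\mathcal P$ at $C_1$, and by conjugation it contains all of $\mathcal P$.
\end{proof}

\subsection{Remarks}

The argument for Lemma \ref{Displace} goes back to Higman \cite{Higman}. Lemma \ref{Proximal} and the description of $P(M)$ are known; see the treatment of micro-supported actions in \cite{BMRT}. The group $P(M)$ need not be simple when $N(M)\ne H(M)$. For the Brin--Navas group it is one of Hall's characteristically simple groups \cite{Hall}. This is why Theorem \ref{Length} refers to chief factors.

\section{The group $\Lambda$}\label{LambdaSec}

\subsection{Brin's construction}

Let $H\ne1$ be a group of permutations of a set. A non-empty subset $X$ is a \emph{base} for $H$ if each element of $H$ either displaces $X$ or fixes it pointwise, and $H$ acts faithfully on the set of translates of $X$. These are the conditions that define a pre-wreath structure in \cite[Section 2]{Brin}. A base lies in $\Supp(H)$. The next result is extracted from that section.

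\begin{prop}[Brin]\label{V}
Let $X$ be a base for $H$, and let $f$ be a permutation with $\Supp(H)\sub Xf$. Let $W$ be a non-empty subset of $X$ with $Wf\cap\Supp(H)=\emptyset$. Then $W$ is a base for $V=\langle H,f\rangle$. Up to isomorphism, the group $V$, the inclusion of $H$ in $V$, and the subgroup $V_W$ depend only on the pair $(H,H_X)$.
\end{prop}

\begin{proof}
Put $H_i=H^{f^i}$, $X_i=Xf^i$ and $W_i=Wf^i$. Then $X_i\sub\Supp(H_i)\sub X_{i+1}$. It is shown in \cite[Section 2]{Brin} that $\langle H_i,\dots,H_j\rangle$ has $X_i$ as a base and is the iterated permutation wreath product of its factors, each acting on the cosets of $H_X$. This determines the group $M$ generated by all the $H_i$. It also shows that $X_n$ is a base for $R_n=\langle H_i\mid i\ge n\rangle$.

Let $D_n$ be the normal closure in $M$ of the $H_i$ with $i<n$. Then $M=D_nR_n$, and $D_n$ is supported in the $M$-invariant set $T_n=\Supp(H_{n-1})R_n$. The sets $W_n$ and $\Supp(H_{n-1})$ are disjoint subsets of the base $X_n$, so $W_nR_n$ misses $T_n$. Thus $D_n$ fixes $W_nR_n$ pointwise. Also $W_m\sub T_n$ for $m<n$, so the sets $W_nM$ are pairwise disjoint.

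It follows that $V=M\rtimes\langle f\rangle$. It also follows that an element of $V$ that does not displace $W$ has the form $dr$, with $d\in D_0$ and with $r\in R_0$ fixing $X$ pointwise. These elements fix $W$ pointwise and make up $V_W$. An element outside $M$ displaces $W$. A non-trivial element of $M$ lies in some $R_n$ and so displaces a translate of $W_n$.
\end{proof}

\subsection{Iteration}

A \emph{Brin sequence} consists of permutation groups $G_0\le G_1\le\cdots$ and non-empty sets $Z_0\supseteq Z_1\supseteq\cdots$ with the following properties. The group $G_0$ is infinite cyclic and each of its non-trivial elements displaces $Z_0$. For each $k$ we have $G_{k+1}=\langle G_k,f_k\rangle$, where
\begin{equation}\label{Seq}
\Supp(G_k)\sub Z_kf_k\qquad\text{and}\qquad Z_{k+1}f_k\cap\Supp(G_k)=\emptyset .
\end{equation}
By Proposition \ref{V}, $Z_k$ is a base for $G_k$, and the isomorphism type of $G_\infty=\bigcup_kG_k$ is the same for all Brin sequences. Brin constructs such a sequence in $F$ and shows that $G_k$ has class $\omega\cdot k+2$ for $k\ge1$ \cite[Sections 3 and 4]{Brin}. We define
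\[\Lambda=G_\infty'.\]

\begin{prop}\label{LambdaProp}
The group $\Lambda$ is infinite and simple, and has class $\omega^2+1$.
\end{prop}

\begin{proof}
Let $\ell\ne1$ and a finitely generated subgroup $E$ of $G_\infty$ be given. Both lie in some $G_k$, and $\ell$ displaces a translate $Z_kg$. By \eqref{Seq}, the element $f_k^{-1}g$ carries $\Supp(E)$ into $Z_kg$. So Lemma \ref{Displace} applies with $N=H=G_\infty$, and $\Lambda$ is simple.

Each finitely generated subgroup of $\Lambda$ lies in some $G_k$, so $\Lambda\in EG_{\omega^2+1}$. If $\Lambda$ were in $EG_\beta$ with $\beta<\omega^2$, then every $G_k$ would be in $EG_{\beta+1}$, which is false. In particular, $\Lambda$ is infinite.
\end{proof}

\section{Simple sections}\label{SimpleSec}

\subsection{Simple quotients are actions on minimal sets}

No finite generation is assumed in this section.

\begin{prop}\label{Quotient}
Let $A\le PP(I)$, and let $S=A/B$ be a non-abelian simple group. Then some orbital of $A$ has a minimal set $M$ such that $B$ is the kernel of the action of $A$ on $M$, and $H(M)=P(M)$.
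\end{prop}

\begin{proof}
Say that $L\le A$ \emph{covers} if $BL=A$. A normal subgroup of $A$ either covers or lies in $B$. Since $S$ is perfect, a finite intersection of covering normal subgroups covers. Fix $a\in A\smallsetminus B$.

For each bump $J$ of $a$, let $C_J$ be the smallest $A$-cell containing $J$. This cell is cocompact. Indeed, if it shares an endpoint with $J$, then $a$ has no fixed point near that end, and otherwise Lemma \ref{Hull}(c) applies. Choose a minimal set $M_J$ in $C_J$. By Lemma \ref{Hull}(a), $J$ lies in no gap, so $J$ meets $M_J$.

Let $D_J$ consist of the elements of $A$ that stabilize every translate of $C_J$. Let $E_J\le D_J$ consist of those that fix every translate of $M_J$ pointwise. Both are normal in $A$. The orbitals of $E_J$ are $A$-blocks and none contains $J$. By Lemma \ref{Nest}, those that meet $J$ have their closures in $J$.

Call $J$ \emph{covered} if $E_J$ covers. Let $L$ be the intersection of the $E_J$ over the covered bumps, with $L=A$ if there are none. Then $L$ covers. We claim:
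\begin{quote}
some $z\in A$ is trivial on every covered bump and has $[z,a]\notin B$.
\end{quote}
Write $a=bd$ with $b\in B$ and $d\in L$. Then $b$ permutes the orbitals of $L$ as $a$ does. An orbital of $L$ that meets a covered bump lies inside it and has an infinite orbit under $a$. Any $x,y\in L$ are supported in finitely many orbitals of $L$. So for large $n$, no orbital inside a covered bump meets the supports of both $x^{b^n}$ and $y$. Then $[x^{b^n},y]$ is trivial on the covered bumps, and it is congruent to $[x,y]$ modulo $B$. These commutators generate $S$ modulo $B$, and $S$ has trivial center. The claim follows.

Since $z$ does not commute with $a$, some bump is not covered. Write $J\prec K$ if a translate of $C_J$ has its closure in the bump $K$. A block cannot properly contain one of its translates, so $\prec$ has no cycles. Choose $J$ maximal among the bumps that are not covered.

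By Lemma \ref{Nest}, a translate of $C_J$ that is displaced by $a$ has its closure in a bump $K$. Then $J\prec K$, so $K$ is covered, and $z$ fixes that translate. Thus $a$ and $z$ induce commuting permutations of the translates of $C_J$. So $[z,a]\in D_J\smallsetminus B$, and $D_J$ covers. On the other hand, $E_J\le B$.

An element of $D_J$ is non-trivial on only finitely many translates of $C_J$. So $Q=D_J/E_J$ is an $A$-invariant subgroup of the group $\mathcal H$ that Section \ref{MinSec} associates with $M_J$. It maps onto $S$ with an $A$-invariant kernel, and $Q'''\le\mathcal P$ by \eqref{Third}. In particular $\mathcal P\ne1$. If the kernel were non-trivial, it would contain $\mathcal P$ by Lemma \ref{Sum}, and $S$ would be solvable. So $Q\cong S$ is perfect, and Lemma \ref{Sum} gives $Q=\mathcal P$.

As $Q$ is simple, $C_J$ has only one translate. Thus $C_J$ is an orbital of $A$, $D_J=A$, $E_J=B$ and $H(M_J)=P(M_J)$.
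\end{proof}

\subsection{Proof of Theorem \ref{Simple}}

One direction follows from Proposition \ref{LambdaProp}. For the other, let $S=A/B$ be as above. We find a Brin sequence in $A$.

Let $C_1,\dots,C_r$ be all the orbitals of $A$ that satisfy the conclusion of Proposition \ref{Quotient}. There are finitely many, since a fixed element of $A\smallsetminus B$ has a bump in each. Let $\Omega$ be their union, and let $A_0$ consist of the elements of $A$ supported in $\Omega$. If $A_0\le B$, then $S$ is a quotient of the restriction of $A$ to $I\smallsetminus\Omega$. That restriction, extended by the identity, is a subgroup of $PP(I)$, and Proposition \ref{Quotient} would give one more orbital for the list. So $A_0$ covers, and we replace $A$ by $A_0$.

Now the support of each element of $A$ has compact closure in $\Omega$. Let $R_i$ be the line of the minimal set in $C_i$. On each $R_i$ the group $S$ acts faithfully and minimally, and each element has bounded support and finitely many bumps.

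For a bounded open interval $U\sub R_1$, let $S(U)$ consist of the elements of $S$ whose support in $R_1$ lies in $U$. Let $Y(U)$ be the open set of points of $\Omega$ whose image in the corresponding line $R_i$ is moved by $S(U)'$. The sets $Y(U)$ increase with $U$, and $Y(Ug)=Y(U)g$ for $g\in A$. They are non-empty by Lemma \ref{Proximal}. Since $S$ is perfect, they cover $\Omega$, so each compact subset of $\Omega$ lies in one of them.

If $U$ and $U^*$ are disjoint, then so are $Y(U)$ and $Y(U^*)$. To see this, let $O$ be a bump in $R_i$ of some $g\in S(U^*)$. Each $h\in S(U)$ commutes with $g$. Both have finitely many bumps, so $h$ stabilizes $O$ and is either trivial on $O$ or without fixed points there. By H\"older's theorem, $S(U)'$ is trivial on $O$.

Take $h\in A\smallsetminus B$ and an interval $U_0\sub R_1$ that is displaced by all non-zero powers of $h$. Put $G_0=\langle h\rangle$ and $Z_0=Y(U_0)$. Suppose that the finitely generated group $G_k$ and the set $Z_k=Y(U_k)$ have been chosen. Take $U$ with $\Supp(G_k)\sub Y(U)$, and take $U^*$ disjoint from $U$. By Lemma \ref{Proximal}, there is $f_k\in A$ with $U\cup U^*\sub U_kf_k$. Put
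\[G_{k+1}=\langle G_k,f_k\rangle,\qquad U_{k+1}=U^*f_k^{-1},\qquad Z_{k+1}=Y(U_{k+1}).\]
Then $Z_{k+1}\sub Z_k$ and \eqref{Seq} holds. So $A$ contains $G_\infty$, and hence $\Lambda$. \qed

\section{Finite depth}\label{DepthSec}

In this section $G$ is a finitely generated subgroup of $PP(I)$. A breakpoint of a product is a translate of a breakpoint of one of the factors. So the breakpoints of all the elements of $G$ lie in finitely many $G$-orbits, as observed for $PL_o(I)$ in \cite{BBH}.

\subsection{A hierarchy of cells}

\begin{lemma}\label{Germ}
For each $G$-cell $C$, some element of $G_C$ has no fixed point near the left end of $C$. In particular, $C$ is cocompact.
\end{lemma}

\begin{proof}
Call two translates of $C$ equivalent if some element of $G$ carries one to the other and has no breakpoint in the first. For each translate $D$, choose $t_D\in G$ with $Ct_D=D$. We can arrange that $t_C=1$, and that $t_D^{-1}t_E$ has no breakpoint in $D$ whenever $D$ and $E$ are equivalent.

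The group $G_C$ is generated by the elements $t_Dst_{Ds}^{-1}$, where $s$ runs over a finite symmetric generating set of $G$. The translates of $C$ are disjoint, so for all but finitely many pairs $(D,s)$ the generator $s$ has no breakpoint in $D$. For such a pair, $t_Dst_{Ds}^{-1}$ is conjugate by $t_D$ to an element that is fractional linear on $D$ and fixes both ends of $D$. So it is either trivial on $C$ or without fixed points in $C$.

If the second possibility occurs, we are done. If not, then $G_C$ acts on $C$ as a finitely generated group without fixed points. One of its generators is then non-trivial arbitrarily near the left end, and so has no fixed point near that end.
\end{proof}

We define $G$-invariant families $\CC_n$ of pairwise disjoint $G$-cells. Let $\CC_0$ be the set of orbitals of $G$. Given $\CC_n$, choose a minimal set $M_C$ in each $C\in\CC_n$, so that $M_{Cg}=M_Cg$. For each gap $Y$ of each $M_C$, put into $\CC_{n+1}$ the orbitals of $G_Y$ that lie in $Y$. The closure of a cell of $\CC_{n+1}$ lies in a cell of $\CC_n$. Let $U_n$ be the union of the cells of $\CC_n$.

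\begin{prop}\label{Depth}
However the minimal sets are chosen, $\CC_n$ is empty for large $n$.
\end{prop}

\begin{proof}
Put $U_\infty=\bigcap_nU_n$. Choose $n$ so that every breakpoint of an element of $G$ that lies in $U_n$ lies in $U_\infty$. Let $C\in\CC_n$, let $a$ be its left end, and put $C^*=C\smallsetminus U_\infty$. We first show:
\begin{equation}\label{Rigid}
\text{if $g\in G_C$ is trivial near $a$, then $g$ fixes $C^*$ pointwise.}
\end{equation}
Suppose not, and let $x$ be the infimum of the points of $C^*$ that $g$ moves. Then $x\in C$, and $g$ fixes each point of $C^*$ to the left of $x$.

Assume that $x\notin U_\infty$. Then $x$ is not a breakpoint of $g$. Moreover $C^*$ accumulates at $x$ from the left. For otherwise some interval $(x-\epsilon,x)$ lies in a cell of every $\CC_m$; then $x$ lies in the closure of that cell of $\CC_{m+1}$, and hence in $U_m$, for every $m$. So $g$ is trivial on a neighborhood of $x$, contrary to the choice of $x$.

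Assume that $x\in U_\infty$. For $m>n$, let $(a_m,b_m)$ be the cell of $\CC_m$ containing $x$. The point $a_m$ is in $C^*$ and is to the left of $x$, so it is fixed by $g$. Therefore $g$ stabilizes the cell and fixes $b_m$. The $b_m$ decrease strictly to some $b\ge x$, and $[x,b]\sub U_\infty$. But $x$ is a limit from the right of points of $C^*$, so $b=x$. Thus $g$ is trivial just to the right of $x$, again a contradiction. This proves \eqref{Rigid}.

Now suppose that $C$ contains a cell $D\in\CC_{n+1}$, so that $M_C\ne C$. We show that the germs of $G_C$ at $a$ commute. Use a projective coordinate in which $a$ is at $+\infty$. If the germs do not commute, then the coordinate can be chosen so that, on some ray $(T,\infty)$ with $T>0$, there are $u,v\in G_C$ acting by $y\mapsto y+\tau$ and $y\mapsto\lambda y$ with $\tau>0$ and $\lambda>1$. On that ray, $v^kuv^{-k}$ is translation by $\tau\lambda^{-k}$. So the closed set $M_C$ contains a ray. Its boundary in $C$ is then a closed invariant proper subset of $M_C$, and hence is empty. This gives $M_C=C$, a contradiction.

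By Lemma \ref{Germ}, take $u\in G_C$ with no fixed point in some interval $(a,c)$. After translating $D$, we may assume that its left end $d$ is in $(a,c)$. Note that $d\in C^*$ and $M_D\sub C^*$. Take $q\in G_D$ that moves a point of $M_D$. The commutator $[q,u]$ is trivial near $a$, so by \eqref{Rigid} the elements $q$ and $u$ commute on the invariant set $C^*$. Hence $q$ fixes all the points $du^k$. These accumulate at $a$, so $q$ is trivial near $a$. By \eqref{Rigid}, $q$ fixes $M_D$ pointwise. This contradiction shows that $\CC_{n+1}$ is empty.
\end{proof}

\begin{cor}\label{Series}
Let $X$ be a closed $G$-invariant subset of $I$, and choose $M_C\sub X$ whenever the cell $C$ meets $X$. There are normal subgroups $G=K_0\ge K_1\ge\cdots\ge K_m$ such that $K_m$ is the kernel of the action on $X$, and $K_n/K_{n+1}$ embeds $G$-equivariantly in the direct sum of the $H(M_C)$ over the cells $C\in\CC_n$ that meet $X$.
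\end{cor}

\begin{proof}
Let $K_n$ be the pointwise stabilizer of $X\smallsetminus U_n$. If $C\in\CC_n$ meets $X$, then its endpoints lie in $X\smallsetminus U_n$, so $K_n$ stabilizes $C$. Each element of $K_n$ is non-trivial on only finitely many of these cells, so $K_n$ maps to the stated direct sum. An element that fixes $M_C$ pointwise stabilizes each gap, and so fixes $C\smallsetminus U_{n+1}$ pointwise. Hence the kernel of the map is $K_{n+1}$. Now apply Proposition \ref{Depth}.
\end{proof}

\subsection{Proof of Theorem \ref{Length}}

Apply Corollary \ref{Series} with $X=I$. By \eqref{Third}, the third derived subgroup $L$ of $K_n/K_{n+1}$ lies in the direct sum of the $P(M_C)$. If $P(M_C)\ne1$, then some element of $G_C$ is trivial near the ends of $C$ and non-trivial on $C$, so $C$ contains a breakpoint. Thus these cells fall into finitely many orbits.

Filter $L$ by requiring that the coordinates in the first $i$ of these orbits be trivial. Each factor is a $G$-invariant subgroup of the group $\mathcal P$ belonging to one orbit. By Lemma \ref{Sum}, it is either trivial or all of $\mathcal P$, and in the second case it is a chief factor. This gives the required series.

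The non-abelian factors are perfect. They are not finitely generated, because $P(M)$ acts on a line with bounded supports and without fixed points. The remaining assertions of the theorem are contained in the next corollary.

\begin{cor}\label{Normal}
Suppose the series has $d$ abelian factors and $r$ non-abelian factors.
\begin{enumerate}
\item $G^{(d)}=G^{(d+1)}$, and $G$ has at most $2^r$ perfect normal subgroups.
\item Each residually finite or residually solvable quotient of $G$ is solvable of derived length at most $d$.
\item Each just infinite quotient of $G$ is virtually abelian.
\end{enumerate}
\end{cor}

\begin{proof}
For a normal subgroup $L$ and a non-abelian factor $K/K^*$, either $(L\cap K)K^*=K$ or $L\cap K\le K^*$. Let $\sigma(L)$ be the set of non-abelian factors for which the first holds. Since these factors are perfect,
\[\sigma([L_1,L_2])=\sigma(L_1\cap L_2)=\sigma(L_1)\cap\sigma(L_2).\]
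If $L_1\le L_2$ and $\sigma(L_1)=\sigma(L_2)$, then the series induced on $L_2/L_1$ has at most $d$ non-trivial factors, all abelian. So $L_2^{(d)}\le L_1$.

Taking $L_2=G$ and $L_1=G^{(d+1)}$ gives $G^{(d)}=G^{(d+1)}$. Two perfect normal subgroups with the same $\sigma$ both equal their intersection. This proves (a). If $G/L$ is finite or solvable, then $\sigma(L)=\sigma(G)$, and (b) follows.

Let $G/L$ be just infinite, and suppose that $K/K^*\notin\sigma(L)$. Then $KL/K^*L\cong K/K^*$ is infinite. So $K^*\le L$, and $K/K^*$ is isomorphic to a subgroup of finite index in $G/L$. This is impossible, since $K/K^*$ is not finitely generated. Hence $G/L$ is solvable, and the last non-trivial term of its derived series has finite index.
\end{proof}

\subsection{Remarks}

The hierarchy $\CC_n$ is modeled on the levels of a codimension one foliation \cite{CC1}. Proposition \ref{Depth} is a counterpart of the theorem of Cantwell and Conlon that analytic foliations have no leaves at infinite level \cite{CC2}. For closed subgroups of $F$ with finite full core, Golan \cite{Golan} descends through the gaps of minimal sets in the same way, using the size of the core to stop the descent.

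\section{The main theorem}\label{MainSec}

Until Section \ref{End}, $G$ is a finitely generated subgroup of $F$ with no non-abelian simple section. We show that $G\in EG_{\omega^2}$. The induction must pass to subgroups that are not finitely generated, so it is carried out on subsets of $I$, with a count of dyadic data as its parameter.

\subsection{Steps}

A \emph{standard interval} is one of the form $[i/2^n,(i+1)/2^n]\sub I$. An element of $F$ is \emph{flat} on a standard interval $T$ if it maps $T$ affinely onto a standard interval. Each element is flat on all but finitely many standard intervals.

Call $T$ \emph{live} if some element of $G$ is not flat on $T$. A \emph{step} is a pair $(T,T^*)$ in which $T$ is live and $T^*$ is one of the two halves of $T$. If $g\in G$ is flat on $T$, then $(Tg,T^*g)$ is also a step, and we call the two steps \emph{equivalent}.

There are finitely many equivalence classes of steps. Indeed, if a word in the generators and their inverses is not flat on $T$, then its longest initial segment that is flat letter by letter carries $T$ to an interval on which the next letter is not flat. The classes are close relatives of the edges of the core of $G$ in the sense of Guba and Sapir (see \cite{GolanSapir}).

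\begin{lemma}\label{Live}
Let $a$ be the left end of an orbital of a subgroup $A\le G$. A standard interval $T$ that contains some $[a,a+\epsilon]$ with $\epsilon>0$ is live.
\end{lemma}

\begin{proof}
Otherwise every power of every $g\in A$ is affine on $T$ and fixes $a$. The images of $T$ have length at most $1$, so the slope of $g$ on $T$ is $1$. Then $A$ is trivial on $T$, which is false.
\end{proof}

\subsection{Sites and layers}

Let $X\sub(0,1)$ be non-empty, and put $J=(\inf X,\sup X)$. We call $X$ a \emph{site} with \emph{hull} $J$ if the following hold.
\begin{enumerate}
\item $X$ is a relatively closed subset of $J$.
\item $G_X$ has no fixed point in $J$.
\item For each $g\in G\smallsetminus G_X$, either $J\cap Xg=\emptyset$ or $Jg\cap X=\emptyset$.
\end{enumerate}
Each orbital of $G$ is a site. Let $\Gamma(X)$ be the group of permutations of $X$ induced by $G_X$.

A step $(T,T^*)$ \emph{belongs} to $X$ if $T\sub J$ and $T^*$ meets $X$. Let $\St(X)$ be the set of equivalence classes of the steps that belong to $X$. Suppose that $g$ is flat on $T$ and that both $(T,T^*)$ and $(Tg,T^*g)$ belong to $X$. Then $Tg$ lies in $J\cap Jg$ and meets both $X$ and $Xg$. So condition (c) gives $g\in G_X$. In short,
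\begin{equation}\label{Inside}
\text{equivalent steps that belong to $X$ are equivalent under $G_X$.}
\end{equation}

Fix a site $X$ with hull $J$. Let $N$ consist of the elements of $G_X$ that are trivial near both ends of $J$. Then $N$ is normal in $G_X$ with abelian quotient. Let $\mathcal B$ be the family of $N$-cells with closure in $J$. It is $G_X$-invariant, and any two of its members are nested or disjoint. For $B\in\mathcal B$, define the \emph{layer}
\[X_B=(X\cap B)\smallsetminus\bigcup\{B^*\in\mathcal B\mid B^*\subsetneq B\}.\]

\begin{lemma}\label{Layer}
A non-empty layer $X_B$ is a site with hull $B$, and $\St(X_B)$ is a proper subset of $\St(X)$.
\end{lemma}

\begin{proof}
The set $X_B$ is closed in $B$ and invariant under $N_B$, which has no fixed point in $B$. So it accumulates at both ends of $B$, and conditions (a) and (b) hold. For $g\notin G_X$, condition (c) is inherited from $X$. For $g\in G_X$ we have $X_Bg=X_{Bg}$. If $Bg\ne B$, then $B$ and $Bg$ are disjoint, or the smaller of them misses the layer of the larger. So $X_B$ is a site.

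Clearly $\St(X_B)\sub\St(X)$. Say that a step $(T,T^*)$ belonging to $X$ is \emph{crossing} if some member of $\mathcal B$ contains $T^*$ but not $T$. By \eqref{Inside}, this depends only on the class of the step.

No step belonging to $X_B$ is crossing. For a member of $\mathcal B$ that contains $T^*$ meets $X_B$, so it contains $B$, and hence $T$.

It remains to find one crossing step. Let $a$ be the left end of $B$. Since $a\in J$, there is a standard interval $T_0\sub J$ that contains some $[a,a+\epsilon]$ and has its right end in $B$. Choose $x\in X_B\cap T_0$. Halve $T_0$ repeatedly, always keeping a half that contains $x$. Let $T^*$ be the first of these intervals that lies in $B$, and let $T$ be the preceding one. Then $T$ contains $[a,x]$, so it is live by Lemma \ref{Live} applied to $N_B$. The step $(T,T^*)$ belongs to $X$ and is crossing.
\end{proof}

The next lemma is the only place where the absence of simple sections is used directly.

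\begin{lemma}\label{Member}
If $W\le N$ is finitely generated, then each orbital of $W$ in $J$ lies in a member of $\mathcal B$.
\end{lemma}

\begin{proof}
If $N$ has a fixed point in $J$, then its fixed points form a $G_X$-invariant set and so accumulate at both ends of $J$. The orbitals of $N$ in $J$ are then members of $\mathcal B$, and we are done.

Otherwise $J$ is an $N$-cell. Suppose that it is cocompact, and let $M$ be a minimal set for $N$ in $J$. Every element of $N$ fixes the points of $M$ near the ends of $J$. So $M$ is not discrete, and $N$ acts minimally on the line of $M$ with bounded supports. By Lemmas \ref{Proximal} and \ref{Displace}, $P(M)$ is a non-abelian simple section of $G$. This is a contradiction, so $J$ is not cocompact. The orbitals of $W$ in $J$ have their closures in $J$, and Lemma \ref{Hull}(c) applies.
\end{proof}

\subsection{The bound}

\begin{prop}\label{Bound}
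If $X$ is a site and $m=|\St(X)|$, then $\Gamma(X)\in EG_{\omega\cdot(2m+3)}$.
\end{prop}

\begin{proof}
We use induction on $m$. Put $\lambda=\omega\cdot(2m+1)$. By Lemma \ref{Layer} and the inductive hypothesis, $\Gamma(X_B)\in EG_\lambda$ for every non-empty layer. (There are no such layers if $m=0$.)

Let $W\le N$ be finitely generated. Apply Corollary \ref{Series} to $W$ and the closure of $X$. Let $C$ be a cell of the resulting hierarchy that meets this closure. Then $C\sub J$ and $M_C\sub X$. We claim that $H(M_C)$, the group that $W_C$ induces on $M_C$, lies in $EG_\lambda$.

Let $B$ be the smallest $N$-cell containing $C$. It exists by Lemma \ref{Hull}(b), and it is in $\mathcal B$ by Lemma \ref{Member}. The group $W_C$ stabilizes $B$. If $M_C\sub X_B$, then $H(M_C)$ is a section of $\Gamma(X_B)$, and the claim holds.

If not, then $M_C$ meets some $B^*\in\mathcal B$ with $B^*\subsetneq B$. By the choice of $B$, this member does not contain $C$, so $\overline{B^*}\sub C$ by Lemma \ref{Nest}. By minimality, the $W_C$-translates of $B^*$ cover $M_C$. They are open and pairwise disjoint, so $M_C\cap B^*$ is compact. Its least point $p$ is the only point of $B^*$ in the orbit $pW_C$, and this orbit is dense in $M_C$. So $p$ is isolated in $M_C$, and $H(M_C)$ is cyclic. The claim holds in this case as well.

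By Section \ref{Classes}, direct sums of the groups $H(M_C)$ lie in $EG_{\lambda+1}$. The series of Corollary \ref{Series} is finite, so the image of $W$ in $\Gamma(X)$ lies in $EG_{\lambda+\omega}$. The ordinal $\lambda+\omega$ does not depend on $W$, so the image of $N$ lies in $EG_{\lambda+\omega+1}$. Since $G_X/N$ is abelian, $\Gamma(X)\in EG_{\lambda+\omega+2}\sub EG_{\omega\cdot(2m+3)}$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{End}

Let $G\le F$ be finitely generated and contain no copy of $\Lambda$. By Theorem \ref{Simple}, it has no non-abelian simple section. It embeds in the product of the groups $\Gamma(J)$, where $J$ runs over its finitely many orbitals. So $G$ has class less than $\omega^2$ by Proposition \ref{Bound}. Conversely, a group of class less than $\omega^2$ cannot contain $\Lambda$, by Proposition \ref{LambdaProp}. This proves (a).

An arbitrary subgroup of $F$ with no copy of $\Lambda$ is the direct limit of its finitely generated subgroups, so by (a) it lies in $EG_{\omega^2+1}$. By definition, a class is never a limit ordinal.

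Brin \cite{Brin} gives a subgroup of $F$ of each non-limit class $\alpha\le\omega^2+1$. For $\alpha<\omega^2$ these omit $\Lambda$ by Proposition \ref{LambdaProp}. His example of class $\omega^2+1$ is the direct sum of the groups $G_k$. A non-trivial simple subgroup of a direct sum embeds in one of the summands, so this example omits $\Lambda$ too. This proves (b). \qed

\subsection{Remarks}

The proof gives an explicit bound. Take a finite symmetric generating set of $G\le F$, and let $c$ be the number of standard intervals on which some generator is not flat. There are at most $2c$ classes of steps. So either $G\in EG_{\omega\cdot(4c+3)}$ or $G$ contains $\Lambda$.

Theorem \ref{Main} also shows that every example of \cite{BBM} of class greater than $\omega^2+1$ contains $\Lambda$. No construction inside $F$ can pass Brin's bound without producing an infinite simple subgroup.

\end{document}
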